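\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=red, citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Non-generic Sakai surfaces: a short proof]{Failure of the Cone Conjecture on\\ non-generic Sakai surfaces: a short proof}
\author{Claude}
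\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only classical surface theory, of the theorem of Lazi\'c, Stenger and Xie that on a non-generic Sakai surface the Cone Conjecture fails for every group of isometries of the effective cone.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

In \cite{LSX26a,LSX26b,LSX26c}, Lazi\'c, Stenger and Xie study a version of the Morrison--Kawamata Cone Conjecture in which automorphisms are replaced by isometries of the N\'eron--Severi space. The decisive case in dimension two is that of Sakai surfaces. These are rational surfaces with a nef anticanonical divisor $D\geq0$ such that $D^2=0$ and no multiple of $D$ moves, see Definition \ref{dfn:sakai}. Such a surface is non-generic when some $(-2)$-curve does not meet $D$. The conjecture is true in the generic case \cite[Theorem C]{LSX26b}, whereas in the remaining case one has the following result \cite[Theorem D]{LSX26c}.

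\begin{thmA}[Lazi\'c--Stenger--Xie]\label{thm:main}
Suppose that a Sakai surface $X$ is non-generic, and that $G$ is a subgroup of $\GL\big(N^1(X)_\R\big)$ under which both the intersection form and $\Eff(X)$ are invariant. Then the action of $G$ on $\Nef^e(X)$ has no rational polyhedral fundamental domain.
\end{thmA}

The purpose of this paper is to give a short and self-contained proof of Theorem \ref{thm:main}. We do not assume that $G$ preserves the lattice $N^1(X)$ or the canonical class. The argument gives a little more: finitely many orbits do not suffice even to generate the cone.

\begin{thmA}\label{thm:orbits}
Let $X$ and $G$ be as in Theorem \ref{thm:main}, and let $S\subseteq\Nef(X)$ be a finite set. Then some ample class lies outside the convex cone spanned by $G\cdot S$.
\end{thmA}

The proof exhibits a separating hyperplane. Let $\Gamma$ be the sum of all $(-2)$-curves on $X$. A subgroup of finite index in $G$ fixes the classes of $D$ and $\Gamma$, and the Hodge index theorem then shows that $nD-\Gamma$ is non-negative on $G\cdot S$ for $n\gg0$. On the other hand, $nD-\Gamma$ is not pseudoeffective, because otherwise its Zariski decomposition would make a multiple of $D$ move.

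\medskip

\noindent{\sc Comparison with the literature}

\medskip

Theorem \ref{thm:main} was obtained for one example in \cite{LSX26b}, and the only earlier proof of the general case that we know of is that of \cite{LSX26c}. We keep one idea from there \cite[Lemma 4.2]{LSX26c}: intersecting with $(-2)$-curves gives a function which is invariant under a subgroup of finite index, and a fundamental domain would force a bound on this function. The way we use the rigidity of $D$ also has a counterpart in the proof of \cite[Proposition 3.2]{LSX26c}. The simplification is in the following three places.

First, in \cite{LSX26c} the bound is contradicted by an infinite sequence of $(-1)$-curves, built by a method going back to Lahyane. This requires the negative definiteness of the configuration of $(-2)$-curves disjoint from $D$, and the irreducibility criterion of \cite{LH05}. We construct no curves, and use Lemma \ref{lem:not_psef} instead.

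Second, in order to reach $(-1)$-curves, that proof transfers the problem from the nef cone to the effective cone. This relies on three results from Looijenga's theory \cite{Loo14} (on duality, on subgroups of finite index and on the existence of fundamental domains) and on the description of both cones in \cite[Theorem 3.1]{LSX26a}. We need none of these, since we work directly with the generators of the fundamental domain.

Third, that proof reduces to the group of Cremona isometries fixing the components of $D$, by means of \cite[Proposition A.1]{LSX26a} and \cite[Lemma 5.1]{LSX26c}, and it refers to Sakai's classification \cite{Sak01} for properties of $D$. We replace this reduction with the observation that the $G$-orbit of $[D]$ is finite, as its elements take only the values $0$ and $1$ on a suitable basis of $N^1(X)_\R$.

No result of \cite{LSX26a,LSX26b,LSX26c} is used in our proofs.

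\section{Preliminaries}

Surfaces are smooth, projective and defined over $\C$. Curves are reduced and irreducible, and a curve $C$ is \emph{negative} if $C^2<0$. A \emph{$(-k)$-curve} is a smooth rational curve with self-intersection $-k$.

The classes of curves on a surface $X$ span the convex cone $\Eff(X)\subseteq N^1(X)_\R$. Its dual with respect to the intersection form is $\Nef(X)$, and the cone $\Nef^e(X)\coloneqq\Nef(X)\cap\Eff(X)$ contains every ample class. A divisor is \emph{pseudoeffective} if its class is in the closure of $\Eff(X)$ or, equivalently, if it intersects every ample class non-negatively.

For a group $G$ acting on $N^1(X)_\R$ and a subset $S$, we write $G\cdot S$ for the union of the translates of $S$. All that we use about a \emph{rational polyhedral fundamental domain} $\Pi$ for the action of $G$ on $\Nef^e(X)$ is that $\Pi$ is a convex cone with finitely many generators and that $G\cdot\Pi=\Nef^e(X)$.

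\subsection{Classical results}

We rely on the following facts about a surface $X$.

\begin{enumerate}
\item[(H)] \emph{Hodge index theorem} \cite[Theorem V.1.9]{Har77}. The intersection form has signature $(1,\rho(X)-1)$. Hence, if $\delta\neq0$ is a class with $\delta^2=0$, then the induced form on $\delta^\perp/\R\delta$ is negative definite. In particular, as nef classes have non-negative square, every nef class in $\delta^\perp$ lies in $\R\delta$.
\item[(Z)] \emph{Zariski decomposition} \cite{Fuj79}, \cite[Theorem 2.3.19]{Laz04}. Every pseudoeffective integral divisor is the sum of a nef $\Q$-divisor and an effective $\Q$-divisor.
\item[(R)] \emph{Rational surfaces} \cite[Chapters IV and V]{Bea96}. If $X$ is rational, then $\rho(X)=10-K_X^2$, and numerically equivalent integral divisors are linearly equivalent. If moreover $X\not\simeq\pr^2$, then $X$ is obtained from a Hirzebruch surface $\F_k$ by successively blowing up points.
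\end{enumerate}

\subsection{Sakai surfaces}

We follow the terminology of \cite{LSX26c}.

\begin{dfn}\label{dfn:sakai}
A \emph{Sakai surface} is a rational surface $X$ with $\kappa(X,-K_X)=0$ which carries a divisor $D\in|{-}K_X|$ orthogonal to each of its own components. It is \emph{non-generic} if some $(-2)$-curve on $X$ is disjoint from $\Supp D$.
\end{dfn}

On a Sakai surface, $D$ always denotes this divisor, and $\delta\coloneqq[D]$. It is immediate from the definition that $\delta$ is a non-zero nef class with $\delta^2=0$, and that $|nD|=\{nD\}$ for all $n>0$. The next lemma is well known; a sharper form of part (b) is \cite[Lemma 2.7]{LSX26b}.

\begin{lem}\label{lem:negative}
Let $X$ be a Sakai surface. Then:
\begin{enumerate}[\normalfont (a)]
\item a negative curve $C$ is either a $(-1)$-curve with $D\cdot C=1$, or a $(-2)$-curve with $D\cdot C=0$,
\item there are finitely many $(-2)$-curves, and their classes are distinct,
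\item the classes of negative curves span $N^1(X)_\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $D$ is nef, part (a) follows from the adjunction formula $C^2=2p_a(C)-2+D\cdot C$.

Distinct $(-2)$-curves $C$ and $C'$ satisfy $(C-C')^2\leq-4$. Thus, in the Euclidean space $\delta^\perp/\R\delta$ with the norm $\sqrt{-x^2}$, the $(-2)$-curves give points of the sphere of radius $\sqrt2$ whose mutual distances are at least $2$. This proves (b).

For (c), by (R) the surface $X$ is obtained from some $\F_k$ by eight blowups. We may take $k>0$, since the blowup of $\F_0$ at a point is also a blowup of $\F_1$. The ruling $X\to\pr^1$ has a reducible fibre, so $N^1(X)_\R$ is spanned by the components of the reducible fibres and by the strict transform of the negative section of $\F_k$. All these curves are negative.
\end{proof}

We let $\Gamma$ be the sum of all $(-2)$-curves on $X$, including those contained in $D$, and we set $\gamma\coloneqq[\Gamma]$. Then $\delta\cdot\gamma=0$.

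\section{Two invariant classes}

The following is all the information that we need about the group.

\begin{prop}\label{prop:invariant}
Let $X$ be a Sakai surface, and let $G$ be a group of linear isometries of $N^1(X)_\R$ preserving $\Eff(X)$. Then the stabiliser $H\subseteq G$ of $\delta$ has finite index in $G$, and $H$ fixes $\gamma$.
\end{prop}

\begin{proof}
Consider the set
$$ \mathcal R\coloneqq\Big\{\, [C]/\sqrt{-C^2}\ \Big|\ C\text{ is a negative curve on }X\Big\}. $$

\emph{Step 1.}
We first check that $G$ permutes $\mathcal R$. It suffices to show that $\mathcal R$ is the set of classes of square $-1$ which span an extremal ray of $\Eff(X)$. This is standard, compare \cite[Lemma 1.22]{KM98}, and we recall the argument.

Every extremal ray of $\Eff(X)$ contains the class of a curve, since such classes generate the cone. Conversely, let $C$ be a negative curve, and suppose that $C\equiv aC+B$, where $a\geq0$ and $B$ is an effective $\R$-divisor not containing $C$. Then $(1-a)C^2=B\cdot C\geq0$, hence $a\geq1$. The divisor $(a-1)C+B$ is therefore effective and numerically trivial, so $B=0$. Thus $[C]$ spans an extremal ray.

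\medskip

\emph{Step 2.}
By Lemma \ref{lem:negative}(a) and Step 1 we have
$$ g(\delta)\cdot e=\delta\cdot g^{-1}(e)\in\{0,1\}\quad\text{for all }g\in G\text{ and }e\in\mathcal R. $$
By Lemma \ref{lem:negative}(c), the set $\mathcal R$ contains a basis of $N^1(X)_\R$, and a class is determined by its intersection numbers with a basis. Hence the orbit of $\delta$ has at most $2^{10}$ elements, and $H$ has finite index. Finally, $H$ permutes the set $\mathcal R\cap\delta^\perp$. By Lemma \ref{lem:negative}(a)(b), this set is finite and the sum of its elements is $\gamma/\sqrt2$. Therefore $H$ fixes $\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:orbits}}

The assumption that $X$ is non-generic enters only through the next lemma.

\begin{lem}\label{lem:not_psef}
Let $X$ be a non-generic Sakai surface and let $n$ be a positive integer. Then $nD-\Gamma$ is not pseudoeffective.
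\end{lem}

\begin{proof}
Otherwise, by (Z) we can write $nD-\Gamma=P+N$ with a nef $\Q$-divisor $P$ and an effective $\Q$-divisor $N$. The numbers $D\cdot P$ and $D\cdot N$ are non-negative and their sum is $D\cdot(nD-\Gamma)=0$. Hence $D\cdot P=0$, and (H) gives $P\equiv aD$ for some $a\in\R$. Intersecting with an ample divisor shows that $a\in\Q_{\geq0}$. We obtain
$$ nD\equiv aD+N+\Gamma. $$
By (R), for a sufficiently divisible $m>0$ the effective divisor $m(aD+N+\Gamma)$ belongs to $|mnD|=\{mnD\}$. Thus $\Supp\Gamma\subseteq\Supp D$, which is impossible since a component of $\Gamma$ is disjoint from $\Supp D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Let $H$ be as in Proposition \ref{prop:invariant}, and write $G=Hg_1\cup\dots\cup Hg_r$. The group $G$ preserves $\Nef(X)$, as this cone is dual to $\Eff(X)$. Hence $T\coloneqq g_1(S)\cup\dots\cup g_r(S)$ is a finite set of nef classes, and $G\cdot S=H\cdot T$.

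Let $x\in T$. Either $\delta\cdot x>0$, or $x\in\R\delta$ by (H), in which case $\delta\cdot x=\gamma\cdot x=0$. As $T$ is finite, there is thus a positive integer $n$ such that
$$ (n\delta-\gamma)\cdot x\geq0\quad\text{for all }x\in T. $$
Since $H$ acts by isometries and fixes $n\delta-\gamma$, the same inequality holds for all $x\in H\cdot T=G\cdot S$, and hence on the convex cone spanned by $G\cdot S$. By Lemma \ref{lem:not_psef}, it fails for some ample class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Pi$ is a rational polyhedral fundamental domain, and let $S$ be a finite set of generators of $\Pi$. The convex cone spanned by $G\cdot S$ contains $G\cdot\Pi=\Nef^e(X)$, and hence every ample class. This contradicts Theorem \ref{thm:orbits}.
\end{proof}

\begin{rem}
On a generic Sakai surface every $(-2)$-curve is a component of $D$, so that $D-\Gamma$ is effective. The inequality $(n\delta-\gamma)\cdot x\geq0$ then holds on the whole nef cone and gives no obstruction, in agreement with \cite[Theorem C]{LSX26b}.
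\end{rem}

\end{document}
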